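# Closed-form density expansions for diffusion processes at all orders: sharp error bounds, divergence and resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li [*Ann. Statist.* **41** (2013) 1350–1380] expanded the transition density of a multivariate diffusion in powers of $\sqrt\Delta$, where $\Delta$ is the sampling interval, and bounded the error at each fixed order $J$. We prove a bound that is explicit in both $J$ and $\Delta$ and needs only local assumptions. For analytic coefficients it reads $(CJ\Delta)^{(J+1)/2}$, so a suitable truncation is accurate to $e^{-c/\Delta}$. The bound is sharp: if the diffusion matrix depends on the state, the series generically diverges for every $\Delta$. For coefficients analytic in a strip, we construct a closed-form resummation that converges for every $\Delta$, with error $\exp\{-c\log^2(J\Delta)/\Delta\}$. Truncation and resummation together attain, up to a constant in the exponent, the best accuracy obtainable from $J$ derivatives of the coefficients. The resulting approximate likelihood is asymptotically equivalent to the exact one with no condition linking $\Delta$ to the sample size.

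## 1. Introduction

The likelihood of a discretely observed diffusion is a product of transition densities, and these are seldom explicit. A common remedy is to expand the density for a small sampling interval $\Delta$ and stop at some order $J$. The data dictate $\Delta$, and only $J$ can be chosen. Yet the error bounds for general multivariate models hold $J$ fixed and let $\Delta\to0$. This paper determines what can be gained by raising $J$.

### 1.1. Background

Aït-Sahalia [1] proved that a Hermite series for the density of a scalar diffusion converges at fixed $\Delta$. Its coefficients are not explicit, and in practice they are replaced by Taylor polynomials in $\Delta$. Chang and Chen [4] studied the resulting estimator. Filipović, Mayerhofer and Schneider [7] gave orthogonal expansions for affine models, whose moments are explicit. For general multivariate models, the expansion of Aït-Sahalia [2] is justified as $\Delta\to0$.

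Building on Watanabe [24] and Yoshida [26], Li [16] obtained a closed-form expansion $p^{(J)}$ for any elliptic diffusion in dimension $m$. His Theorem 2 states that if the coefficients have bounded derivatives and $J\ge m$, then

$$\sup_x|p-p^{(J)}|=O(\Delta^{(J+1-m)/2}),\tag{1.1}$$

uniformly for starting points in a compact set. He suggested, by analogy with Taylor series, that his method might also converge as $J\to\infty$ with $\Delta$ fixed.

Yang, Chen and Wan [25] derived a family of Itô–Taylor expansions, which contains Li's by [5]. Iguchi and Beskos [10] treated hypo-elliptic models. Nguyen [23] extended (1.1) to all $J\ge1$ and all starting points, and deduced the asymptotics of the maximum-likelihood estimator (MLE) when $\Delta$ decays polynomially in the sample size. Related fixed-order expansions appear in Azencott [3] and Lorig, Pagliarani and Pascucci [19]. The constants in these results depend on $J$ in an unspecified way.

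Less is known at large orders. Kristensen, Lee and Mele [13] show that such expansions need not converge, and Lewis and Pirjol [15] prove divergence for option prices in the SABR model. Li, Li and Tang [17] give factorial upper bounds for the heat coefficients of an analytic metric. Borel summability has been studied for the Laplacian with a potential by Hargé [9], and for heat equations with analytic data in [20, 21].

### 1.2. Error bounds, resummation and approximate MLE

Theorem 1 replaces (1.1) by a bound valid for all orders at once. It holds in total variation as well as pointwise, and assumes nothing about the coefficients away from the starting point. Theorem 2 shows that its growth in $J$ is correct, and that the series diverges for essentially every model with a state-dependent diffusion matrix.

Theorem 3 restores convergence. Put

$$\Psi(J,\Delta)=\begin{cases}J\log\dfrac{e}{J\Delta},& J\Delta\le1,\\[2mm] \dfrac{\log^2(eJ\Delta)}{\Delta},& J\Delta\ge1.\end{cases}\tag{1.2}$$

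For coefficients analytic in a strip, the smallest worst-case error achievable from their derivatives of order at most $J$ at the starting point lies between $\Delta^{-m/2}e^{-C\Psi}$ and $\Delta^{-m/2}e^{-c\Psi}$. The upper bound is attained in closed form. In particular, we obtain a closed-form approximation that converges at every fixed $\Delta$ for irreducible multivariate models. We know of no earlier result of this kind outside models with special structure.

The resummation uses three known devices: the representation of heat flow by waves (Kannai [12]), conformal mapping of a Borel transform (Le Guillou and Zinn-Justin [14]), and an argument for analyticity in time adapted from Dong and Zhang [6].

Section 2 gives the model and assumptions. Section 3 treats Li's series, Section 4 its resummation, and Section 5 estimation. Section 6 lists what remains open. Appendix A collects auxiliary estimates, and Appendix B contains the proofs.

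## 2. The model and assumptions

Consider a diffusion on a set $E\subset\mathbb R^m$,

$$dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=x_0 .$$

It may be killed on leaving $E$. Write $A=\sigma\sigma^T$ and $L=\frac12A^{il}\partial_i\partial_l+\mu^i\partial_i$, with repeated coordinate indices summed. Let $L^*$ be the formal adjoint and $p(\Delta,x|x_0)$ the transition density. The statistical parameter is suppressed until Section 5.

**Assumption 1.** There are $\rho\in(0,1]$, $K\ge1$ and a log-convex sequence $(M_k)$ with $M_0=M_1=1$ such that the closed ball $B$ of radius $\rho$ about $x_0$ lies in $E$, and on $B$

$$K^{-1}I\le A\le KI,\qquad |\partial^\alpha A|+|\partial^\alpha\mu|\le K^{|\alpha|}\alpha!\,M_{|\alpha|}\quad(|\alpha|\ge1).$$

Every model that is smooth and elliptic near $x_0$ satisfies this for some $(M_k)$, and analytic models satisfy it with $M_k\equiv1$. Square-root volatility and superlinear drift are allowed. Log-convexity gives $M_k\le M_{k+1}$ and $M_jM_k\le M_{j+k}$. By parabolic regularity, $X(\Delta)$ has a smooth density inside $B$.

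The next assumption is used only in Sections 4 and 5.

**Assumption 2.** $E=\mathbb R^m$ and $A\ge K^{-1}I$ on $\mathbb R^m$. The coefficients extend holomorphically to the strip $S=\{x\in\mathbb C^m:\max_i|\operatorname{Im}x_i|<\rho\}$, and $|A|\le K$ and $|\mu(0)|+|\nabla\mu|\le K$ on $S$.

Here $|\cdot|$ is the operator norm for matrices. We denote this class of models by $\mathcal C(\rho,K)$. The drift may grow linearly, and neither reducibility nor reversibility is required. By Cauchy's estimates, such a model satisfies Assumption 1 at every $x_0$, with $M_k\equiv1$ and constants independent of $x_0$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on $J$ or $\Delta$.

## 3. The density expansion at all orders

### 3.1. Setup and notation

In the coordinate $z=A(x_0)^{-1/2}(x-x_0)$, let $a(z)$ be the diffusion matrix and $b(z)$ the drift, so that $a(0)=I$. Let $a_j$ and $b_j$ be their homogeneous Taylor terms of degree $j$ at $0$. Let $\phi$ be the standard normal density on $\mathbb R^m$, and put $\delta_i=y_i-\partial_i$ and $\mathcal N=\delta_i\partial_i$. Define polynomials by $P_0=1$ and

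$$(k+\mathcal N)P_k=\sum_{j=1}^k\Big\{\delta_i\delta_l\big(a_j^{il}P_{k-j}\big)+2\delta_i\big(b_{j-1}^iP_{k-j}\big)\Big\}.\tag{3.1}$$

The operator $\mathcal N$ is diagonal in the Hermite basis, so (3.1) is explicit. Induction gives $\deg P_k\le3k$. With $\Omega_k=P_k\phi$ we have $\int\Omega_k=0$ for $k\ge1$. Set

$$p^{(J)}(\Delta,x|x_0)=\frac{\Delta^{-m/2}}{\sqrt{\det A(x_0)}}\sum_{k=0}^J\Delta^{k/2}\,\Omega_k\Big(\frac{z}{\sqrt\Delta}\Big).\tag{3.2}$$

This is Li's expansion, generated by a Taylor hierarchy of the kind used in [19]. Indeed, both constructions depend only on derivatives at $x_0$, so we may modify the model elsewhere to meet his assumptions. Then (1.1) and Theorem 1 give two asymptotic power series in $\sqrt\Delta$ for $\Delta^{m/2}p(\Delta,x_0+\sqrt\Delta\,v|x_0)$, and their coefficients must agree.

### 3.2. A bound uniform in the order

Let $\|p-p^{(J)}\|_{TV}$ be the total variation norm of the difference between the law of $X(\Delta)$ and $p^{(J)}dx$.

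**Theorem 1.** *Under Assumption 1 there is $C=C(m,\rho,K,M_2)$ with the following property. Let $J\ge0$, $\Gamma=J+1+|\mu(x_0)|^2$ and $0<\Delta\le1/\Gamma$. Then*

$$\|p-p^{(J)}\|_{TV}+\Delta^{m/2}\sup_{|x-x_0|\le\rho/2}|p-p^{(J)}|\le M_{J+1}\,(C\,\Gamma\Delta)^{(J+1)/2}.\tag{3.3}$$

*The right side also bounds $\Delta^{m/2}|p^{(J)}|$ for $|x-x_0|>\rho/2$.*

The proof is in Appendix B.1. For analytic coefficients and small $\Delta$, the choice $J=\lfloor c/\Delta\rfloor$ makes the error at most $e^{-c/\Delta}$, uniformly for $x_0$ in a compact set.

**Remark 1.** Under Li's assumptions the supremum in (3.3) extends to all $x$, so Theorem 1 contains (1.1). In that case the density of $(X(\Delta)-x_0)/\sqrt\Delta$ has a gradient bounded uniformly in $\Delta$, by the nondegeneracy estimates of [24]. It also has mass $O(e^{-c/\Delta})$ outside the ball of radius $\rho/(4\sqrt\Delta)$. Hence $\Delta^{m/2}p=O(e^{-c/\Delta})$ for $|x-x_0|>\rho/2$, with a smaller $c$. Finally, $e^{-c/\Delta}\le(C(J+1)\Delta)^{(J+1)/2}$ for every $J$.

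### 3.3. Sharpness and divergence

**Theorem 2.** *Let $\mu$ and $A>0$ be smooth on an open set. For every $x_0$ in an open dense subset of $\{\nabla A\neq0\}$ there is $c>0$ such that*

$$\min\{\|\Omega_k\|_{L^1},\|\Omega_k\|_{L^\infty}\}\ge(ck)^{k/2}\qquad\text{for all even }k\ge2.\tag{3.4}$$

*Consequently, for every $\Delta>0$ and even $k\geq2$,*

$$\max_{J\in\{k-1,k\}}\|p-p^{(J)}\|_{TV}\ge\tfrac12(ck\Delta)^{k/2}.$$

*The series (3.2) diverges in $L^1(\mathbb R^m)$ and in $L^\infty(\mathbb R^m)$ for every $\Delta>0$.*

The proof is in Appendix B.2. For analytic coefficients, Theorems 1 and 2 match up to the values of $c$ and $C$. Divergence can also occur at every single point.

**Example (the square-root model).** Let $dX=\kappa(\alpha-X)dt+\sigma\sqrt X\,dW$ with $\nu=2\kappa\alpha/\sigma^2-1>0$ and $\nu-\frac12\notin\mathbb Z$. The parameters in Li's experiments give $\nu=5/3$. Fix $x_0>0$ and $v\in\mathbb R$. The noncentral chi-square formula gives

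$$\epsilon\,p(\epsilon^2,x_0+\epsilon v|x_0)=G(\epsilon)\sqrt{2\pi\xi}\,e^{-\xi}I_\nu(\xi),\qquad 1/\xi=\epsilon^2g(\epsilon),$$

where $G$ and $g$ are analytic and nonzero at $0$. Consecutive coefficients of Hankel's series for $\sqrt{2\pi\xi}e^{-\xi}I_\nu(\xi)$ in powers of $1/\xi$ have ratio $((2k+1)^2-4\nu^2)/(8k+8)$. So this series has radius of convergence zero. That property survives multiplication by $G$ and the invertible substitution $\epsilon\mapsto\epsilon\sqrt{g(\epsilon)}$.

Thus (3.2) diverges for every $x$ and every $\Delta$, and so does its formal logarithm. Changing the coefficients away from $x_0$ gives a model with the same series that satisfies Li's assumptions.

## 4. A convergent resummation

Local assumptions cannot give convergence at fixed $\Delta$: Brownian motion has the same expansion whether or not it is killed outside $B$. We therefore use Assumption 2. Fix any $T\ge1$, let $J\ge1$ and $0<\Delta\le T$, and write $\Psi=\Psi(J,\Delta)$. From now on, constants depend only on $m,\rho,K,T$.

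### 4.1. The resummed approximation

The construction involves constants $c_0,c_1,c_2,C_0,\gamma,\tau_0,h$, which are chosen in Appendix B.3.

If $J\Delta\le C_0$, we truncate: $\tilde p^{(J)}=p^{(J')}$ with $J'=\min\{J,\lfloor c_0/\Delta\rfloor\}$.

If $J\Delta>C_0$, we put $\Lambda=c_2\Psi$ and

$$\tilde p^{(J)}(\Delta,x|x_0)=\sum_{0\le 2r\le J}\lambda_r\,(L^rf_x)(x_0),\qquad f_x(x')=\prod_{i=1}^m\frac{\sin\Lambda(x_i'-x_i)}{\pi(x_i'-x_i)}.\tag{4.1}$$

To define the weights, let $g_t(s)=(2\pi t)^{-1/2}e^{-s^2/2t}$. Let $\pi_r(w)$ be the Taylor polynomial of degree $J$ of $(\gamma^{-1}\operatorname{artanh}w)^{2r}$ at $0$. Then

$$\lambda_r=\frac{2^r}{(2r)!}\;\mathcal T\Big[t\mapsto\int_{\mathbb R}\pi_r(\tanh\gamma s)\,g_t(s)\,ds\Big].\tag{4.2}$$

If $\Delta\le\tau_0$, the functional $\mathcal T$ is evaluation: $\mathcal TG=G(\Delta)$. If $\Delta>\tau_0$, then $\mathcal TG$ is the Taylor polynomial of degree $\lfloor c_1\Psi\rfloor$ at $0$ of

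$$\omega\mapsto G(\tau_0-h\log(1-\omega)),$$

evaluated at $\omega=1-e^{-(\Delta-\tau_0)/h}$.

Formula (4.1) is an Itô–Taylor sum in which $\Delta^r/r!$ has been replaced by $\lambda_r$. The weights are the same for all models in $\mathcal C(\rho,K)$ and all $x_0,x$. By Theorem 1 and Dynkin's formula, if $f$ is a test function and $2r\le J$, then $L^rf(x_0)/r!$ is the coefficient of $\Delta^r$ in the expansion of $\int fp^{(J)}dx$. So (4.1) is a linear transformation of $\Omega_0,\dots,\Omega_J$.

### 4.2. Convergence and optimality

An *approximation of order $J$* is any function of $\Delta$, $x$, $x_0$ and the derivatives of $A$ and $\mu$ at $x_0$ of order at most $J$. It need not be linear or explicit. Both $p^{(J)}$ and $\tilde p^{(J)}$ are examples.

**Theorem 3.** *There are $c,C>0$ such that the following hold whenever $\Delta\le T$ and $\Psi\ge C$.*

*(a) For every model in $\mathcal C(\rho,K)$ and every $x_0$ with $|x_0|^2\le c\Psi$,*

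$$\sup_{x\in\mathbb R^m}|p-\tilde p^{(J)}|(\Delta,x|x_0)\le\Delta^{-m/2}e^{-c\Psi}.$$

*(b) For every approximation $\check p$ of order $J$, some model in $\mathcal C(\rho,K)$ has*

$$\sup_{x\in\mathbb R^m}|p-\check p|(\Delta,x|0)\ge\Delta^{-m/2}e^{-C\Psi}.$$

The proof is in Appendices B.3 and B.4. Since $T$ is arbitrary, the resummation converges for every fixed $\Delta$, faster than any power of $1/J$. By (b), no method based on derivatives at the starting point converges geometrically on the whole class.

## 5. Approximate maximum-likelihood estimation

Suppose the coefficients depend on $\theta\in\Theta$ and belong to $\mathcal C(\rho,K)$ for each $\theta$. Given observations $X_i=X(i\Delta)$, $0\le i\le n$, let

$$\ell_n(\theta)=\sum_{i=1}^n\log p(\Delta,X_i|X_{i-1};\theta).$$

Define $\tilde\ell_n^{(J)}$ in the same way from $\tilde p^{(J)}$, with $\log u=-\infty$ for $u\le0$. Put

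$$H_n=1+\max_{1\le i\le n}\big\{|X_{i-1}|^2+|X_i-X_{i-1}|^2/\Delta\big\}.$$

**Proposition 1.** *(a) For every sample and every $\Delta\le T$, if $\Psi\ge CH_n$, then*

$$\sup_\theta|\tilde\ell_n^{(J)}(\theta)-\ell_n(\theta)|\le ne^{-c\Psi}.$$

*(b) Suppose the data come from one of the models and $\sup_t\mathbb Ee^{\varepsilon|X(t)|^2}<\infty$ for some $\varepsilon>0$. For every $q>0$ there is $C_q$ such that, for any sequence $\Delta_n\in(0,T]$ and $n\ge2$, the condition $\Psi(J_n,\Delta_n)\ge C_q\log n$ implies*

$$\mathbb P\Big(\sup_\theta|\tilde\ell_n^{(J_n)}(\theta)-\ell_n(\theta)|\le n^{-q}\Big)\ge1-n^{-q}.\tag{5.1}$$

The proof, in Appendix B.5, follows the relative-error argument of Nguyen [23]. The moment condition holds for a fixed initial value if $x\cdot\mu(x)\le C-c|x|^2$.

Suppose $\Theta$ is compact and $\ell_n$ is continuous with a unique maximizer $\hat\theta_n$. By (a), maximizers of $\tilde\ell_n^{(J)}$ converge to $\hat\theta_n$ as $J\to\infty$, for every fixed $n$ and $\Delta$. This is the statement Li anticipated, now for the resummed series.

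Part (b) gives the following sufficient orders.

| Sampling interval | Order | Approximation |
|---|---|---|
| $\Delta_n\le n^{-a}$, $a>0$ | fixed $J$, as in [23] | Li's series |
| $\Delta_n\log n\to0$ | $J_n=\lceil C_q\log n\rceil$ | Li's series |
| $\Delta$ fixed | $J_n=\lceil\exp(C\sqrt{\log n})\rceil$ | resummation (4.1) |

On the event in (5.1), any maximizer $\tilde\theta_n$ of the approximate likelihood satisfies $\ell_n(\tilde\theta_n)\ge\sup\ell_n-2n^{-q}$. Suppose that for some normalizing matrices $D_n$, with probability tending to one,

$$\ell_n(\hat\theta_n)-\ell_n(\theta)\ge c\min\{1,|D_n(\theta-\hat\theta_n)|^2\}\quad\text{for all }\theta.$$

Then $D_n(\tilde\theta_n-\hat\theta_n)=O_P(n^{-q/2})$.

## 6. Concluding remarks

For analytic models, Li's series gains accuracy up to orders of size $1/\Delta$ and then generically diverges. Resummation continues the gain at the best possible rate.

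Several questions remain. We have not matched the constants in the exponents of Theorem 3. Theorems 1 and 2 cover square-root models and unbounded volatility, but Theorem 3 does not. Proposition 1 transfers limit theory from the exact MLE and does not itself establish that theory. We have not studied the numerical conditioning of the weights (4.2).

## Appendix A: Auxiliary estimates

Let $\|\cdot\|$ denote the norm of $L^2(\phi\,dy)$.

**Lemma 1.** *Let $P$ be a polynomial of degree at most $d$, with homogeneous part $P^{\rm top}$ of degree $d$.*

*(i) $\|\partial_iP\|$ and $\|\delta_iP\|$ are at most $\sqrt{d+1}\|P\|$, and $\|y_iP\|\le2\sqrt{d+1}\|P\|$. For $k\ge1$, the operators $(k+\mathcal N)^{-1}\delta_i$ and $(k+\mathcal N)^{-1}\delta_i\delta_l$ are contractions.*

*(ii) $|P\phi|(y)\le C2^{d/2}\|P\|e^{-|y|^2/3}$, and the Fourier transform satisfies $|\widehat{P\phi}(\xi)|\le2^{d/2}\|P\|e^{-|\xi|^2/4}$.*

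*(iii) For every unit vector $e$,*

$$\sqrt{d!}\,|P^{\rm top}(e)|\le\|P\|\le C^{d+1}\min\{\|P\phi\|_{L^1},\|P\phi\|_{L^\infty}\}.$$

*Proof.* The orthonormal Hermite polynomials satisfy $\delta_ih_\alpha=\sqrt{\alpha_i+1}\,h_{\alpha+e_i}$ and $\mathcal Nh_\alpha=|\alpha|h_\alpha$, and $\partial_i$ is the adjoint of $\delta_i$. This gives (i).

For (ii), expand $P$ in this basis and apply Cauchy–Schwarz with the identities

$$\sum_\alpha2^{-|\alpha|}h_\alpha(y)^2=(4/3)^{m/2}e^{|y|^2/3},\qquad\sum_\alpha2^{-|\alpha|}|\widehat{h_\alpha\phi}(\xi)|^2=e^{-|\xi|^2/2}.$$

The first is Mehler's formula.

For (iii), the polynomial $(e\cdot\delta)^d1$ has norm $\sqrt{d!}$, and its inner product with $P$ is $d!P^{\rm top}(e)$. Next, hypercontractivity [11, Chapter 5] gives $\|P\|_{L^4(\phi)}\le3^{d/2}\|P\|$, so Hölder's inequality yields $\|P\|\le3^d\|P\phi\|_{L^1}$. By (ii),

$$\|P\phi\|_{L^1}\le CR^m\|P\phi\|_{L^\infty}+C2^{d/2}e^{-R^2/4}\|P\|.$$

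Take $R=C\sqrt{d+1}$ and absorb the last term. ∎

We also use standard interior estimates [8, 18], rescaled to the cylinder $\mathcal Q=(t-r^2,t]\times B(x,r)$. Under Assumption 1, if $B(x,r)\subset B$ and $r\sup_B|\mu|\le1$, local boundedness gives, for smooth $w$,

$$|w(t,x)|\le Cr^{-m-2}\int_{\mathcal Q}|w|+Cr^2\sup_{\mathcal Q}|(L^*-\partial_t)w|.\tag{A.1}$$

Under Assumption 2, the Schauder estimate gives

$$|\partial_tw(t,x)|\le Cr^{-2}\sup_{\mathcal Q}|w|\qquad\text{if }\partial_tw=Lw\text{ on }\mathcal Q\text{ and }r(1+|x|)\le1.\tag{A.2}$$

Elliptic regularity and Sobolev embedding on a ball of radius $1/(1+|x|)$ give

$$\sum_{|\beta|\le2}|\partial^\beta w(x)|\le C(1+|x|)^{m+2}\sum_{j\le m+1}\|L^jw\|_{L^2(B(x,1))}.\tag{A.3}$$

Menozzi, Pesce and Zhang [22] prove two-sided Gaussian bounds for $p$, centered at the flow of the drift, for Lipschitz drift and bounded, uniformly elliptic Hölder diffusion. Under Assumption 2 the flow moves $x_0$ by at most $Ct(1+|x_0|)$ in time $t\le T$. Their bounds therefore imply

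$$c\,e^{-C|x-x_0|^2/t-Ct|x_0|^2}\le t^{m/2}p(t,x|x_0)\le C\,e^{-c|x-x_0|^2/t+Ct|x_0|^2}.\tag{A.4}$$

Finally, Gronwall's lemma and the exponential martingale inequality give

$$\mathbb E\sup_{t\le T}e^{c|X(t)|^2}\le Ce^{C|x_0|^2}.\tag{A.5}$$

## Appendix B: Proofs

### B.1. Proof of Theorem 1

We work in the coordinate $z$, in which $B$ becomes an ellipsoid $D$. On $D$, the derivatives of $a$ and $b$ of order $j\ge1$ are at most $C^jj!M_j$, and $|b|\le C\sqrt\Gamma$. Put $N=J+1$. Write $\mathcal E(t)=M_N(C\Gamma t)^{N/2}$, where $C$ may increase from line to line, and let $t\le1/\Gamma$.

*Step 1: the coefficients.* Let $k\le N$. By Lemma 1(i), multiplication by $a_j^{il}$ or $b^i_{j-1}$ increases the norm of $P_{k-j}$ by a factor at most $(C\Gamma)^{j/2}M_j$. So (3.1) gives

$$\|P_k\|\le\sum_{j=1}^k(C_1\Gamma)^{j/2}M_j\|P_{k-j}\|.$$

Since $M_jM_{k-j}\le M_k$, induction yields

$$\|P_k\|\le(4C_1\Gamma)^{k/2}M_k.\tag{B.1}$$

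As $\partial_i(P\phi)=-(\delta_iP)\phi$, Lemma 1(i) and (ii) now give

$$|\partial^\beta\Omega_k(y)|\le C^{k+1}\Gamma^{k/2}M_ke^{-|y|^2/3},\qquad|\beta|\le2.\tag{B.2}$$

*Step 2: the residual.* Put $y=z/\sqrt t$, $q_k(t,z)=t^{(k-m)/2}\Omega_k(y)$ and $Q=\sum_{k<N}q_k$. Let

$$L_j^*w=\tfrac12\partial_i\partial_l(a^{il}_jw)-\partial_i(b^i_{j-1}w),\qquad b_{-1}=0.$$

Direct calculation gives $(\partial_t-L_0^*)q_k=\frac12t^{(k-m)/2-1}\phi\,(k+\mathcal N)P_k$. Hence (3.1) says that $\partial_tq_k=\sum_{j=0}^kL_j^*q_{k-j}$. Let $\tilde a_j=a-\sum_{i<j}a_i$ and $\tilde b_j=b-\sum_{i<j}b_i$ be the Taylor remainders. Summing over $k$,

$$(L^*-\partial_t)Q=\sum_{\substack{j+k=N\\ j\ge1}}\Big\{\tfrac12\partial_i\partial_l(\tilde a_j^{il}q_k)-\partial_i(\tilde b^i_{j-1}q_k)\Big\}.$$

On $D$, Taylor's theorem gives

$$|\partial^\beta\tilde a_j|+\sqrt t\,|\partial^{\beta'}\tilde b_{j-1}|\,t^{(|\beta'|-|\beta|)/2}\le C^jM_j\,t^{(j-|\beta|)/2}(\sqrt\Gamma+|y|)^j$$

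for $|\beta|\le2$ and $|\beta'|\le1$. For $j=1$ this also uses $|\nabla^2a|+|\nabla b|\le C$, $|b|\le C\sqrt\Gamma$ and $t\le1$. Since $j\le\Gamma$,

$$(\sqrt\Gamma+|y|)^j\le\Gamma^{j/2}e^{\sqrt j|y|}\le(C\Gamma)^{j/2}e^{|y|^2/12}.\tag{B.3}$$

The product rule and (B.2) therefore give

$$|(L^*-\partial_t)Q|\le\mathcal E(t)\,t^{-m/2-1}e^{-|z|^2/4t}\qquad\text{on }D.\tag{B.4}$$

Outside $\frac12D$ we have $1\le(C\sqrt t|y|)^{N-k}$. So (B.2) and (B.3) also give

$$|Q|+\sqrt t\,|\nabla Q|\le\mathcal E(t)\,t^{-m/2}e^{-|z|^2/4t}\qquad\text{outside }\tfrac12D.\tag{B.5}$$

This proves the last assertion of the theorem.

*Step 3: total variation.* Choose a smooth $\chi$, compactly supported in the interior of $D$, with $0\le\chi\le1$ and $\chi=1$ on $\frac12D$. Put $R=(L^*-\partial_t)(\chi Q)$. The terms of $R$ that contain derivatives of $\chi$ vanish on $\frac12D$ and are at most $C|\nabla Q|+Ct^{-1/2}|Q|$. By (B.4) and (B.5),

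$$\int_0^\Delta\|R(t)\|_{L^1}\,dt\le\mathcal E(\Delta).$$

Let $\nu$ be the law at time $\Delta$ of the process killed on $\partial D$. Take a smooth $f$ compactly supported in the interior of $D$, with $|f|\le1$. Let $u$ solve $\partial_tu+Lu=0$ in $D$, with $u(\Delta)=f$ and zero boundary values. Then $|u|\le1$ and $u(0,0)=\int f\,d\nu$. Moreover,

$$\frac d{dt}\int u\chi Q\,dz=-\int uR\,dz,\qquad\lim_{t\downarrow0}\int u\chi Q\,dz=u(0,0).$$

Thus $\|\nu-\chi Q(\Delta)\|_{TV}\le\mathcal E(\Delta)$, and (B.5) allows us to remove $\chi$. Since $\int Q=1$, the mass of $\nu$ is at least $1-\mathcal E(\Delta)$. The law of the original process dominates $\nu$ and has mass at most one, so it is within $\mathcal E(\Delta)$ of $\nu$. This proves the total variation bound.

*Step 4: the pointwise bound.* Apply (A.1) to $w=p-Q$ at time $\Delta$ and a point of $\frac12D$, with $r=c\sqrt\Delta$. This radius is admissible because $\Gamma\Delta\le1$. Step 3 bounds the first term of (A.1) by $\Delta^{-m/2}\mathcal E(\Delta)$. Since $\partial_tp=L^*p$, (B.4) gives the same bound for the second. ∎

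### B.2. Proof of Theorem 2

Put $V_j(y)=y^Ta_j(y)y$, a homogeneous polynomial of degree $j+2$. Let $U$ be the set of $x_0$ in $\{\nabla A\ne0\}$ at which $V_1\not\equiv0$ or $V_2\not\equiv0$. It is open.

To see that it is dense, put $G=A^{-1}$ and $v=A(x_0)^{1/2}y$. Expanding $y^Ta(y)y=v^TG(x_0)A(x_0+v)G(x_0)v$ gives

$$V_1=-v^T(\partial_vG)v,\qquad V_2=|A^{1/2}(\partial_vG)v|^2-\tfrac12v^T(\partial_v^2G)v .$$

Suppose both vanish identically for all $x_0$ in an open set. Differentiating the first identity in the direction $v$ gives $v^T(\partial_v^2G)v=0$. The second then gives $(\partial_vG)v=0$ for all $v$. So $\partial_kG_{ij}$ is antisymmetric in $(k,j)$ and symmetric in $(i,j)$, which forces it to vanish. Hence $\nabla A=0$ on that open set, and $U$ is dense.

Fix $x_0\in U$, and let $r\in\{1,2\}$ be the first index with $V_r\not\equiv0$. The $j$th summand in (3.1) equals $V_jP_{k-j}$ plus terms of degree at most $j+\deg P_{k-j}$. By induction,

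$$\deg P_k\le k+2\lfloor k/r\rfloor.$$

Let $k=rs$, and let $T_s$ be the part of $P_k$ of degree $k+2s$. On the right of (3.1), only $V_rP_{k-r}$ reaches that degree. On the left, $k+\mathcal N$ multiplies the top part by $2k+2s$. Thus $(2r+2)sT_s=V_rT_{s-1}$, and

$$T_s=\frac1{s!}\Big(\frac{V_r}{2r+2}\Big)^s.$$

Choose a unit vector $e$ with $V_r(e)\ne0$. Since $(k+2s)!\ge k!\,(s!)^2$, Lemma 1(iii) gives

$$\|P_k\|\ge\sqrt{k!}\,\big(|V_r(e)|/6\big)^s.$$

Every even $k$ is a multiple of $r$, and $\deg P_k\le3k$. The second inequality in Lemma 1(iii) now gives (3.4). The remaining claims follow from $\|p^{(k)}-p^{(k-1)}\|_{L^1}=\Delta^{k/2}\|\Omega_k\|_{L^1}$ and the analogous identity in $L^\infty$. ∎

### B.3. Proof of Theorem 3(a)

The constants $c_0,\gamma,\tau_0,h,c_1,c_2$ are chosen first, then $C_0$, and last the constants in the statement. Note that $\Psi$ increases with $J$.

**The case $J\Delta\le C_0$.** Here $\Psi\le C/\Delta$. So we may assume that $\Delta$ is small and that $|\mu(x_0)|^2\Delta\le\frac12$. Put $N=J'+1$, so that $N\Delta\le2c_0$.

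We have $\Gamma^{N/2}\le N^{N/2}e^{|\mu(x_0)|^2/2}$, and for small $c_0$ we have $CN\Delta\le(N\Delta/e)^{1/2}$. The right side of (3.3) is therefore at most

$$C\exp\{C|x_0|^2-\Psi(N,\Delta)/4\}.$$

Also $\Psi(N,\Delta)\ge c\Psi$, because either $N>J$ or $\Psi(N,\Delta)\ge N\ge c_0/\Delta$. Where $|x-x_0|>\rho/2$, (A.4) gives $\Delta^{m/2}p\le Ce^{-c/\Delta}$, and Theorem 1 bounds $p^{(J')}$. This proves (a) in this case.

**The case $J\Delta>C_0$.** In Steps 1–4, $f$ is any holomorphic function on $S$ that is real on $\mathbb R^m$ and satisfies $|f|\le F$. Put $U(t,x)=\mathbb E[f(X(t))\mid X(0)=x]$.

*Step 1: a wave equation.* Let $u(s,x)$ solve

$$\partial_s^2u=2Lu,\qquad u(0,\cdot)=f,\qquad\partial_su(0,\cdot)=0.$$

The speed of propagation is at most $\sqrt K$, so there is a unique smooth global solution, and it is even in $s$. We claim that

$$|\partial_s^ku(s,x)|\le F\,C^{k+1}k!\,\exp\{C(1+|s|)(1+|s|+|x|)\}.\tag{B.6}$$

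Fix $s\ge0$ and put $R=1+s+|x|$. The function $w=\partial_s^{2r}u$ solves the same equation, with data $((2L)^rf,0)$. Write $2L=\partial_iA^{il}\partial_l+\beta\cdot\nabla$. Then $|\beta|\le CR$ on $B_*=B(x,1+\sqrt Ks)$.

At time $s'\in[0,s]$, consider the integral of $w^2+(\partial_sw)^2+\nabla w^TA\nabla w$ over $B(x,1+\sqrt K(s-s'))$. The boundary terms in its derivative are nonpositive, so it grows at exponential rate at most $CR$. Hence, for $k=2r$ and $k=2r+1$,

$$\|\partial_s^ku(s,\cdot)\|_{L^2(B(x,1))}\le Ce^{CRs}\|(2L)^rf\|_{H^1(B_*)}.$$

Apply Cauchy's estimates on complex neighborhoods of $B_*$, reducing the width by $\rho/(2r+2)$ at each application of $L$. Each application costs a factor $C(r+1)(r+1+R)$, and the final gradient costs $C(r+1)$. So

$$\|(2L)^rf\|_{C^1(B_*)}\le FC^{r+1}(r+1)^{2r+1}\Big(1+\frac R{r+1}\Big)^r\le FC^{r+1}(2r)!\,e^R.$$

Since $(2L)^j\partial_s^ku=\partial_s^{k+2j}u$, estimate (A.3) proves (B.6). It gives the same bound for the first two $x$-derivatives of $u$.

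By (B.6), $u(\cdot,x)$ extends holomorphically to a strip $|\operatorname{Im}s|<\pi/(4\gamma)$, where it satisfies (B.6) with $k=0$ and a larger constant. This defines $\gamma$.

*Step 2: from waves to the diffusion.* Put $v(t,x)=\int g_t(s)u(s,x)\,ds$. If $\tau_0\le\frac12$ is small and $0<t\le2\tau_0$, the integral converges by (B.6), and

$$|v(t,x)|\le CF\exp(C|x|+Ct|x|^2).$$

Two integrations by parts give $\partial_tv=Lv$, and $v(t,\cdot)\to f$ locally uniformly as $t\downarrow0$. For small $\tau_0$, (A.5) dominates the local martingale $v(t-t',X(t'))$, $0\le t'<t$. Hence $v=U$ for $t\le2\tau_0$.

Let $\tau=\min\{\Delta,\tau_0\}$. On the complex disc $|t-\tau|\le\tau/2$ we have $|g_t|\le\sqrt3\,g_{3\tau/2}$. So $v(\cdot,x_0)$ is holomorphic there.

*Step 3: conformal mapping.* The map $w=\tanh\gamma s$ sends the strip of Step 1 onto the unit disc. Thus

$$u(s,x_0)=\sum_{k\ge0}u_k\tanh^k\gamma s,\qquad\sum_{k\le J}u_kw^k=\sum_{2r\le J}\frac{(2L)^rf(x_0)}{(2r)!}\,\pi_r(w).$$

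Put $v_J(t)=\sum_{k\le J}u_k\int g_t(s)\tanh^k\gamma s\,ds$. By (4.2),

$$\mathcal Tv_J=\sum_{2r\le J}\lambda_rL^rf(x_0).$$

For $k\ge J$ let $\zeta_k=\log(k\tau)$. Taking $C_0$ large makes $\zeta_J$ as large as we wish and ensures $\zeta_J^2/\tau\ge\Psi/4$. We may therefore assume $|x_0|\le\zeta_J/\sqrt\tau$. On the circle $|w|=1-1/(k\tau)$ we have $|s|\le C\zeta_k$ and $|w|^{-k}\le e^{2/\tau}$. Cauchy's estimate gives

$$|u_k|\le F\exp\{2/\tau+C\zeta_k^2/\sqrt\tau\}.$$

For real $|s|\le\zeta_k/(4\gamma)$,

$$|\tanh\gamma s|^k\le\exp(-ke^{-\zeta_k/2})=\exp(-e^{\zeta_k/2}/\tau)\le e^{-\zeta_k^2/8\tau}.$$

A Gaussian tail bound for the remaining $s$ gives, on the disc $|t-\tau|\le\tau/2$,

$$\int|g_t(s)|\,|\tanh\gamma s|^k\,ds\le Ce^{-c_*\zeta_k^2/\tau}.$$

The constants in these three estimates do not depend on $\tau_0$ or $C_0$. Take $\tau_0$ small, and later $C_0$ large. Then the $k$th term of $v-v_J$ is at most $CFe^{-c_*\zeta_k^2/2\tau}$, and

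$$e^{-c_*\zeta_k^2/4\tau}\le(k\tau)^{-2/\tau}\le k^{-2}.$$

Summing over $k>J$, with $c_1=c_*/16$,

$$|v(t,x_0)-v_J(t)|\le CFe^{-c_1\Psi}\qquad(|t-\tau|\le\tau/2).\tag{B.7}$$

*Step 4: continuation in time.* We claim that there is $c_3>0$ such that

$$|U(\Delta,x_0)-\mathcal Tv_J|\le CFe^{|x_0|^2-c_3\Psi}.\tag{B.8}$$

For $\Delta\le\tau_0$ this follows from (B.7). Let $\Delta>\tau_0$.

Every time derivative of $U$ solves $\partial_tw=Lw$, and $|U|\le F$. Apply (A.2) $k$ times with $r^2=c\tau_0/(k+|x_0|^2)$, starting at $(t,x_0)$ with $t\in[\tau_0/2,T+1]$. For small $c$ the total loss of time is at most $\tau_0/4$, and $r(1+|x_0|+kr)\le1$, so each application is legitimate. This gives

$$|\partial_t^kU(t,x_0)|\le FC^k(k+|x_0|^2)^k\le Fe^{|x_0|^2}C^kk!.$$

So $U(\cdot,x_0)$ extends holomorphically to a complex neighborhood of $[\tau_0/2,T+1]$ of fixed width, where it is bounded by $2Fe^{|x_0|^2}$.

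Choose $h$ so small that $h\pi/2$ is less than that width and $h\log2\le\tau_0/2$. Then $t(\omega)=\tau_0-h\log(1-\omega)$ maps the disc $|\omega|\le1-e^{-(T+1-\tau_0)/h}$ into the neighborhood. The point at which $\mathcal T$ evaluates lies in $[0,1-e^{-(T-\tau_0)/h}]$, and $t(\omega)=\Delta$ there. With $d=\lfloor c_1\Psi\rfloor$, Taylor's theorem gives

$$|U(\Delta,x_0)-\mathcal TU(\cdot,x_0)|\le CFe^{|x_0|^2}\varrho^{\,d}$$

for a constant $\varrho<1$.

The map $t(\omega)$ also sends $|\omega|\le\frac12$ into the disc of (B.7), and $U=v$ near $\tau_0$. Cauchy's estimates give

$$|\mathcal TU(\cdot,x_0)-\mathcal Tv_J|\le2^{d+1}CFe^{-c_1\Psi}.$$

Since $\log2<1$, these two bounds prove (B.8).

*Step 5: recovering the density.* Take $f=f_x$, so that $\mathcal Tv_J=\tilde p^{(J)}(\Delta,x|x_0)$ and $F\le\Lambda^me^{m\rho\Lambda}$. With $c_2=c_3/(2m\rho)$, the right side of (B.8) is at most $e^{-c\Psi}$ under the hypotheses of the theorem.

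It remains to compare $U(\Delta,x_0)$ with $p$. Let $\hat p(\eta)=\mathbb Ee^{i\eta\cdot X(\Delta)}$. The number $U(\Delta,x_0)$ is the Fourier inversion integral for $p$ at $x$, restricted to $[-\Lambda,\Lambda]^m$. So it suffices to show that

$$|\hat p(\eta)|\le Ce^{-c|\eta|}\qquad(|\eta|\ge\Lambda).\tag{B.9}$$

Put $t=1/|\eta|$ and $N=\lfloor c_4|\eta|\rfloor\ge1$, where $c_4$ is a small constant. For large $C_0$ we have $t\le\Delta$, because $\Lambda\ge c_2\log^2(C_0)/\Delta$.

Start the process at a point $x'$ with $|\mu(x')|^2\le N$. Apply Theorem 1 with order $N-1$ and time $t$. Then $\Gamma t\le2c_4$, so the total variation error is at most $e^{-N}$. By (B.1) and Lemma 1(ii), the Fourier transform of the approximation at $\eta$ has modulus at most

$$\sum_{k<N}(C\Gamma t)^{k/2}e^{-t|\eta|^2/4K}\le2e^{-|\eta|/4K}.$$

The Markov property at time $\Delta-t$ now gives

$$|\hat p(\eta)|\le e^{-N}+2e^{-|\eta|/4K}+\mathbb P\big(|\mu(X(\Delta-t))|^2>N\big).$$

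By (A.5), the last term is at most $Ce^{C|x_0|^2-cN}$. Since $|\eta|\ge c_2\Psi$, this proves (B.9) when $|x_0|^2/\Psi$ is small enough. The total error is at most $Ce^{-c\Psi}$, and $\Delta\le T$, so (a) follows. ∎

### B.4. Proof of Theorem 3(b)

Let $k$ be the even integer with $J<k\le J+2$, and let $\gamma'=\pi/(8\rho)$. Consider two models with $A=I$. The first has zero drift. The second has drift

$$\mu(x)=\rho\tanh^k(\gamma'x_1)\,e_1.$$

Since $|\tanh\gamma'x_1|\le1$ for $|\operatorname{Im}x_1|<2\rho$, Cauchy's estimate shows that both belong to $\mathcal C(\rho,K)$. Their derivatives at $0$ agree up to order $J$, so $\check p(\Delta,\cdot|0)$ is the same for both. Let $p_0$ and $p_1$ be their densities at time $\Delta$, started from $0$.

In the first model the first coordinate has mean zero. In the second its drift is nonnegative, and we use (A.4) at times in $[\Delta/2,\Delta]$. For every $r>0$ this gives

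$$\int x_1p_1\,dx\ge c\Delta\tanh^k(\gamma'r)\,e^{-Cr^2/\Delta}.\tag{B.10}$$

If $J\Delta\le1$, take $r=\sqrt{J\Delta}$. Then $r^2/\Delta=J\le\Psi$ and

$$\tanh^k(\gamma'r)\ge(cJ\Delta)^{3J/2}\ge e^{-C\Psi}.$$

If $J\Delta\ge1$, take $\gamma'r=\log(eJ\Delta)$. Then $r^2/\Delta\le C\Psi$. Since $\tanh u\ge\exp(-4e^{-2u})$ for $u\ge1$,

$$\tanh^k(\gamma'r)\ge e^{-2/\Delta}\ge e^{-2\Psi}.$$

Also $\log(1/\Delta)\le\Psi$, by monotonicity of $\Psi$ in $J$. In both cases (B.10) is therefore at least $e^{-C\Psi}$. On the other hand, (A.5) gives, for $R\ge1$,

$$\int x_1(p_1-p_0)\,dx\le CR^{m+1}\sup|p_1-p_0|+Ce^{-cR^2}.$$

Take $R^2$ to be a large multiple of $\Psi$. Then $\sup|p_1-p_0|\ge e^{-C\Psi}$, with a larger $C$. The approximation $\check p$ errs by at least half this amount in one of the two models. Finally, the factor $\Delta^{-m/2}\le e^{m\Psi/2}$ can be inserted by increasing $C$. ∎

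### B.5. Proof of Proposition 1

By (A.4), $p(\Delta,X_i|X_{i-1};\theta)\ge\Delta^{-m/2}e^{-CH_n}$ for all $i$ and $\theta$. If $\Psi/H_n$ is large enough, Theorem 3(a) applies at every $X_{i-1}$. At each observation it gives

$$\Big|\frac{\tilde p^{(J)}}{p}-1\Big|\le e^{CH_n-c\Psi}\le\tfrac12e^{-c\Psi/2}.$$

Since $|\log(1+u)|\le2|u|$ for $|u|\le\frac12$, summation proves (a).

For (b), Markov's inequality gives $\max_i|X_{i-1}|^2\le C'\log n$ with probability at least $1-\frac12n^{-q}$, if $C'$ is large. Given $X_{i-1}$ in that range, (A.4) yields

$$\mathbb P\big(|X_i-X_{i-1}|^2>C''\Delta_n\log n\mid X_{i-1}\big)\le Cn^{CC'-cC''}.$$

For large $C''$, a union bound shows that $H_n\le1+(C'+C'')\log n$ with probability at least $1-n^{-q}$. Now apply (a) with $C_q$ large. ∎
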